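\documentclass[aps,prl,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\km}{k_{\max}}
\newcommand{\kmm}{k_{\min}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Exact degree tails of minimum spanning trees on weighted scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that degree-dependent link weights make the minimum spanning tree (MST) of a scale-free network either scale-free or exponential, depending on the weight rule. Here we determine the tail of the MST degree distribution rigorously, for preferential attachment networks with any degree exponent $\gamma>2$ and any number $m\ge2$ of links per new node. The rules thought to give exponential trees, such as $w_{ij}=k_ik_j$, never do. They produce a transition at $\gamma_c=2+1/(m-1)$: below $\gamma_c$ the tree is scale-free with a new exponent, and from $\gamma_c$ on its tail is factorial. Rules that favor the hubs, or ignore them, preserve $\gamma$. Multiplicative noise in the weights tunes the tree exponent continuously, and for each $m$ an exponential tail appears at a single point of the phase diagram.
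\end{abstract}

\maketitle

Many natural and technological networks are heterogeneous in two ways. Their degrees follow a power law, $P(k)\sim k^{-\gamma}$ \cite{BA}, and their links carry widely different weights. The two are often coupled: in air traffic and in metabolism, the mean weight of a link grows as $(k_ik_j)^\theta$ with the degrees of its ends \cite{barrat,MAB}. A natural probe of this coupling is the minimum spanning tree (MST), the connected spanning subgraph of least total weight, which depends only on how the weights are ranked \cite{dobrin}.

Szab\'o, Alava and Kert\'esz found that random weights give a scale-free MST \cite{szabo}, and Kim, Noh and Jeong found scale-free trees when betweenness is maximized \cite{kim}. Macdonald, Almaas and Barab\'asi simulated six degree-dependent rules on the Barab\'asi-Albert (BA) network \cite{MAB}. They reported exponential trees for two rules and scale-free trees for four, three of these with exponent $2.4$. A later reimplementation saw the same two classes \cite{melchert}. On the rigorous side, Aldous and Steele showed that the MST has a local limit whenever the weighted network has one with distinct weights \cite{AS}, and much is known about its local and global geometry for independent weights \cite{addario,bhamidi,corsini}. To our knowledge, the classification for degree-dependent weights has remained numerical.

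Here we derive the classification exactly, for two families of weights that contain all six rules. We first state the result. We then show that a hub keeps essentially those neighbors that have no lighter route to the rest of the network, and we compute how rare such neighbors are. This one probability determines the degree tail, the fate of the hubs and the weights on the tree.

{\it Degree Dependent Weights.}---We grow a network of $N$ nodes from a connected seed. Each new node sends $m\ge2$ links, one at a time, to earlier nodes chosen with probability proportional to $k+\delta$, where $\delta>-m$ (model (D) of Ref.~\cite{garavaglia}). Then $\gamma=3+\delta/m$, and $\delta=0$ is the BA model. We use the constants
\begin{equation}
\nu=\gamma-2,\qquad a=(m-1)\nu,\qquad b=m\nu,\qquad
B=\frac{\Gamma(b+\nu+1)}{\Gamma(b+1)},\qquad A=\frac{B^{m-1}}{\gamma-1}.
\end{equation}
The symbol $\simeq$ means that a ratio tends to one, and $C$ denotes constants that depend only on the model parameters.

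Each link receives an independent label $U_{ij}$, uniform on $(0,1)$. The first family of weights is
\begin{equation}
w_{ij}=\km^{\alpha}\,\kmm^{\beta},\label{eq:w1}
\end{equation}
where $\km$ and $\kmm$ are the larger and the smaller of $k_i,k_j$. Among links of equal weight, the one with the smaller label counts as lighter. We allow any $\beta$ if $\alpha\le0$, and $\beta\ge0$ if $\alpha>0$. The rules of Ref.~\cite{MAB} are (i) $k_ik_j$, (ii) $\km$, (iii) $\kmm$ and their reciprocals (iv)--(vi). Randomly reshuffled weights have the same ranking statistics as $\alpha=\beta=0$. In the second family the product law holds only on average,
\begin{equation}
w_{ij}=(k_ik_j)^{\theta}\,U_{ij},\qquad\theta>0.\label{eq:w2}
\end{equation}
It interpolates between uncorrelated weights ($\theta\to0$) and rule (i) ($\theta\to\infty$).

\begin{table}[b]
\caption{\label{tab}Parameters of Eqs.~(\ref{eq:sf})--(\ref{eq:exp}). Here $A_\theta=A\,[\theta/(\theta+\nu)]^{m-1}$. The constants $\rho_\beta\in(0,1)$ and $I_\theta\in(0,\infty)$ are defined in the text.}
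\begin{ruledtabular}
\begin{tabular}{llccc}
Weights & Includes & $\zeta$ & $\Lambda$ & $r$\\ \hline
$\alpha<0$ & (iv), (v) & $0$ & $1$ & $0$\\
$\alpha=0$ & (iii), (vi), uncorrelated & $0$ & $\rho_\beta$ & $0$\\
$\alpha>0$, $\beta>0$ & (i) & $a$ & $A$ & $0$\\
$\alpha>0$, $\beta=0$ & (ii) & $\min(a,2)$ & $A\,\mathbf 1_{a\le2}+\frac b2\,\mathbf 1_{a\ge2}$ & $0$\\
$\theta<a$ & & $\theta$ & $I_\theta$ & $0$\\
$\theta=a$ & & $a$ & $\theta A_\theta$ & $1$\\
$\theta>a$ & & $a$ & $\theta A_\theta/(\theta-a)$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Classes of Trees.}---Our main result is the following. As $N\to\infty$, the fraction of nodes with MST degree at least $d$ converges in probability to a limit $F(d)$. With $\zeta$, $\Lambda$ and $r$ from Table~\ref{tab}, as $d\to\infty$,
\begin{align}
F(d)&\simeq bB\,k_d^{\,1-\gamma} &&\text{if }\zeta<1,\label{eq:sf}\\
F(d)^{1/d}&\simeq M(\zeta)\,\Lambda\,d^{-\zeta}(\ln d)^r &&\text{if }\zeta\ge1\text{ and }(\zeta,r)\ne(1,1),\label{eq:fact}\\
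F(d)^{1/d}&\to \Lambda/(\Lambda+\gamma-1) &&\text{if }\zeta=r=1.\label{eq:exp}
\end{align}
Here $k_d$ solves $\Lambda k^{1-\zeta}(\ln k)^r=d$, and $M(\zeta)=\sup_{x>1}x^{x-\zeta}/(x-1)^{x-1}$, so that $M(1)=e$. Equation~(\ref{eq:sf}) describes a scale-free tree with degree exponent
\begin{equation}
\gamma_T=\frac{\gamma-\zeta}{1-\zeta}.\label{eq:gT}
\end{equation}
The map (\ref{eq:gT}) is known from biased percolation, where one imposes that a node keep about $k^{1-\zeta}$ of its links \cite{moreira,hooyberghs}. In the MST the value of $\zeta$ is set by a global optimization, and finding it is our main task.

Rules (i) and (ii) therefore give scale-free trees exactly when $a<1$, that is, when
\begin{equation}
\gamma<\gamma_c=2+\frac1{m-1}.
\end{equation}
For $m=2$ the exponent is $\gamma_T=2/(3-\gamma)$ throughout $2<\gamma<3$. For $\gamma\ge\gamma_c$, which includes every BA network, the tail is factorial, $\ln F(d)\simeq-\zeta d\ln d$. Rules (iii)--(vi) and uncorrelated weights all have $\gamma_T=\gamma$. We now prove these statements.

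{\it Local Structure.}---We use one published theorem \cite{berger,garavaglia}: for every fixed radius, the empirical distribution of the neighborhoods in the network converges in probability to that of the root in the P\'olya point tree. The labels can be included, since disjoint neighborhoods carry independent labels. To describe this tree we use logarithmic time (see also Ref.~\cite{banerjee}), giving a node born at step $\tau N$ the age $t=-\ln\tau/(\gamma-1)$. Starting from the root, each node generates older neighbors, its {\em seniors}, and younger ones, its {\em juniors}. All of the following choices are independent.
\begin{itemize}
\item The age of the root is exponential with rate $\nu+1$.
\item A node of age $t$ generates $m$ seniors, or $m-1$ if it is itself a junior. The age of each exceeds $t$ by an exponential variable of rate $\nu$.
\item The ages of its juniors form a Poisson process of intensity $Ze^{t-s}ds$ on $[0,t]$. Here $Z$ is a unit-scale gamma variable of shape $b'$, with $b'=b+1$ if the node is a senior and $b'=b$ otherwise.
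\end{itemize}
The number $n$ of juniors is thus negative binomial,
\begin{equation}
\E[z^n\,|\,t]=[1+(1-z)(e^t-1)]^{-b'}\le(1-z)^{-b'}e^{-b't},\qquad 0\le z<1,\label{eq:gf}
\end{equation}
and given $t$ and $n$ their ages are independent with density $e^{-s}/(1-e^{-t})$ on $[0,t]$. A senior has degree $m+1+n$, and any other node has degree $m+n$. A junior of age $s$ has degree $m$ with probability $e^{-bs}$, and we then call it {\em minimal}.

Three consequences follow from beta integrals. First, with $g_n=\Gamma(n+b)/[n!\,\Gamma(b)]$, the root has degree $k=m+n$ and age in $dt$ with probability
\begin{equation}
(\nu+1)\,g_n\,e^{-(b+\nu+1)t}(1-e^{-t})^n\,dt.\label{eq:joint}
\end{equation}
Hence $P(k)\simeq(\gamma-1)bB\,k^{-\gamma}$, and given $k$ the variable $e^{-t}$ has the beta law with parameters $(b+\nu+1,n+1)$. Second, a junior whose age has density $e^{-s}$ on $[0,\infty)$ has $n$ juniors with probability
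\begin{equation}
\frac{b}{(n+b)(n+b+1)}.\label{eq:jun}
\end{equation}
Third, a senior of a node of age $t$ has $n$ juniors with probability
\[
\nu e^{\nu t}\,\frac{\Gamma(n+b+1)}{n!\,\Gamma(b+1)}\int_0^{e^{-t}}x^{b+\nu}(1-x)^n\,dx\simeq\nu Be^{\nu t}n^{-\nu-1}.
\]
So the probability $S_x(t)$ that its degree is at least $x\ge1$ obeys, for some constant $C_1$,
\begin{equation}
S_x(t)\simeq Be^{\nu t}x^{-\nu}\quad(x\to\infty),\qquad S_x(t)\le e^{\nu t}S_x(0)\le C_1(e^t/x)^\nu.\label{eq:sen}
\end{equation}

Next we locate the MST in this limit. This step is due to Aldous and Steele \cite{AS}, and we include a short proof. The two {\em clusters} of a link are the sets of nodes reached from its two ends through lighter links. In a finite network a link belongs to the MST exactly when its clusters differ. Call a tree link $R$-local if one of its clusters has fewer than $R$ nodes. Such links can be recognized within a radius $R+2$.

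At most $N/R$ tree links are not $R$-local. To see this, add the links from lightest to heaviest, and count the components with at least $R$ nodes. Each nonlocal tree link lowers this count by one. The count rises only when $R$ or more nodes enter such a component for the first time, which happens at most $N/R$ times. We let $N\to\infty$ and then $R\to\infty$. It follows that $F(d)$ exists and equals $\Pr(D\ge d)$, where $D$ counts the links at the root that have at least one finite cluster.

Call a neighbor of the root {\em trapped} if the cluster on its side of their common link is finite. Every trapped neighbor contributes to $D$. Among the links to untrapped neighbors only the lightest can contribute, because it makes the root's cluster infinite for all the others. If $X$ is the number of trapped juniors, then
\begin{equation}
X\le D\le X+m+1.\label{eq:sand}
\end{equation}
Whether a junior is trapped depends only on $k$, on its own branch and on the label of its link to the root. Let $h_k(s)$ be the probability of this event at age $s$. Given $t$ and $n$, the count $X$ is binomial with $n$ trials and success probability
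\begin{equation}
p=\frac{\int_0^te^{-s}h_k(s)\,ds}{1-e^{-t}},\qquad
q_k-e^{-t}\le(1-e^{-t})\,p\le q_k\equiv\int_0^\infty e^{-s}h_k(s)\,ds.\label{eq:p}
\end{equation}
We will show that
\begin{equation}
q_k\simeq\Lambda k^{-\zeta}(\ln k)^r,\label{eq:q}
\end{equation}
with the values in Table~\ref{tab}, and then deduce Eqs.~(\ref{eq:sf})--(\ref{eq:exp}).

{\it Escape Routes.}---An upper bound on $q_k$ must control finite clusters of every size and shape. We obtain it by building infinite light paths. Fix a large $k$, and set $K=k^{2/3}$ and $L=(\ln k)^2$. Call a link {\em open} if
\[
\kmm=m\ \text{ and }\ \km<k,\qquad\text{or}\qquad \kmm\le L\ \text{ and }\ \km<K.
\]
For $\alpha>0$, $\beta\ge0$ and large $k$, an open link has weight strictly below $k^\alpha m^\beta$, the least possible weight at a node of degree $k$. A node other than the root is {\em alive} if an infinite open path leads from it away from the root. A junior is {\em good} if it is minimal and alive. These notions do not involve the labels. We claim that for large $k$, uniformly in all ages:
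\begin{itemize}
\item[(a)] The probability that a senior has degree below $k$ and is not alive is at most $\epsilon_k=o(k^{-\nu})$.
\item[(b)] Given the age and the number of juniors of any node, each of its juniors is independently good with probability at least $c=(1-e^{-1})e^{-b}/2$.
\item[(c)] Under the same conditioning, each junior is independently alive and of degree below $k$ with probability at least $1-\eta_k$, where $\eta_k\to0$.
\end{itemize}

Let $y_\ell(t)$ be the probability that a senior of a node of age $t$ {\em fails at depth} $\ell$, meaning that it has degree at least $K$ or starts no outward open path of $\ell$ links. We prove by induction that
\begin{equation}
y_\ell(t)\le2C_1(e^t/K)^\nu\quad\text{for all }t.\label{eq:ind}
\end{equation}
For $\ell=0$ this follows from Eq.~(\ref{eq:sen}). Assume it for $\ell$, with $k$ so large that the right side is below $1/2$ for $t\le1$. Call a junior useful if it is minimal and its first senior does not fail at depth $\ell$. A junior has age at most $1$ with probability at least $1-e^{-1}$, so it is useful with probability at least $c$.

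Now take a senior $u$ of age $t'$. If its degree is below $k$, any useful junior gives it an open path of $\ell+1$ links. If its degree is at most $L$, so does any of its $m$ seniors that does not fail at depth $\ell$. Hence the probability that $u$ has degree below $k$ and has no such path is at most
\begin{equation}
(1-c)^{L-m-1}+\E[(1-c)^n\,|\,t']\;y_\ell(t')^m\le(1-c)^{L-m-1}+c^{-b-1}(2C_1)^mK^{-b}\equiv\epsilon_k .\label{eq:eps}
\end{equation}
The age has dropped out, because the growth $e^{bt'}$ of the bound on $y_\ell^m$ is offset by the decay in Eq.~(\ref{eq:gf}). Since $b\ge2\nu$, we have $\epsilon_k=O(k^{-4\nu/3})$. Thus $\epsilon_k\le C_1K^{-\nu}$ beyond a value of $k$ that does not depend on $\ell$, and $y_{\ell+1}(t)\le S_K(t)+\epsilon_k$ closes the induction.

All degrees are finite, so a node with arbitrarily long open paths has an infinite one. Letting $\ell\to\infty$ gives (a) and (b). For (c), it is enough that the junior have degree at most $L$ and that its first senior never fail. At age $s$, Markov's inequality and Eq.~(\ref{eq:ind}) bound the probability of the contrary by
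\[
\min\{1,\ (m+b)e^s/L+2C_1(e^s/K)^\nu\}.
\]
This increases with $s$, so its average over the age of any junior is at most its average with density $e^{-s}$ on $[0,\infty)$. We call the latter $\eta_k$. It tends to zero by dominated convergence.

{\it Trapping Probabilities.}---Let $v$ be a junior of a root of degree $k$. Give its age $s$ the density $e^{-s}$, so that $v$ is trapped with probability $q_k$, and write $k_v=m+n$ for its degree.

We begin with $\alpha>0$, $\beta\ge0$. Call $v$ a {\em simple trap} if it is minimal and its $m-1$ seniors all have degree above $k$. Its link to the root is then strictly its lightest, so it is trapped. By Eq.~(\ref{eq:sen}) and dominated convergence, this has probability
\begin{equation}
\int_0^\infty e^{-s}e^{-bs}S_{k+1}(s)^{m-1}ds\simeq B^{m-1}k^{-a}\int_0^\infty e^{-(1+\nu)s}ds=Ak^{-a}.\label{eq:simple}
\end{equation}
Conversely, suppose that $k_v<k$. Every link from $v$ to a node of degree below $k$ is strictly lighter than the root link. So $v$ is trapped only if each of its seniors and juniors has degree at least $k$ or is not alive. By (a), (c) and Eqs.~(\ref{eq:gf}) and (\ref{eq:sen}), the probability of this is at most
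\begin{equation}
[S_k(s)+\epsilon_k]^{m-1}\,\E[\eta_k^n\,|\,s]\le[1+o(1)]\,B^{m-1}k^{-a}e^{-\nu s},\label{eq:upper}
\end{equation}
uniformly in $s$. Its average over $s$ matches Eq.~(\ref{eq:simple}). All other traps with $k_v<k$ therefore contribute only $o(k^{-a})$.

It remains to treat $k_v\ge k$. If $\beta>0$, the link from $v$ to a good junior has weight $k_v^\alpha m^\beta<k_v^\alpha k^\beta$. By (b), $v$ is then trapped with probability at most $(1-c)^{k-m}$, and so $q_k\simeq Ak^{-a}$.

If $\beta=0$, no link at $v$ has a smaller weight than the root link, and the labels decide. The node $v$ is trapped if the root link has the smallest of its $k_v$ labels. It is not trapped if a link with a smaller label leads to a junior of the kind described in (c). Hence
\[
\frac1{k_v}\le\Pr(v\text{ is trapped}\,|\,s,n)\le\int_0^1[1-(1-\eta_k)x]^n\,dx\le\frac1{(1-\eta_k)(n+1)}.
\]
Summing over $k_v\ge k$ with Eq.~(\ref{eq:jun}), we obtain
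\begin{equation}
q_k\simeq Ak^{-a}+\tfrac12\,b\,k^{-2}.
\end{equation}
The second term counts larger hubs that attach themselves to the root. It gives rules (i) and (ii) different exponents $\zeta$ when $a>2$, as in BA networks with $m\ge4$.

For $\alpha<0$, the weight of the root link tends to zero as $k\to\infty$, while the other weights at $v$ stay fixed. Thus $q_k\to1$.

For $\alpha=0$, the root link has weight $k_v^\beta$ once $k\ge k_v$. So $q_k$ tends to the probability $\rho_\beta$ that $v$ is trapped at this weight. A minimal $v$ is trapped if the root link has its smallest label, whence $\rho_\beta\ge1/[m(b+1)]$. Also $\rho_\beta<1$, because in each case $v$ escapes with positive probability:
\begin{itemize}
\item If $\beta<0$, a minimal $v$ escapes when one of its links to a senior has a smaller label than the root link, since the chain of further seniors has degrees above $m$.
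\item If $\beta=0$, the seniors beyond $v$ form $m$-ary trees, on which the lighter links percolate when the root label exceeds $1/m$.
\item If $\beta>0$, fix a large $k_0$. Then $v$ escapes when $k_v>(\ln k_0)^2$ and it has a junior that is good with respect to $k_0$.
\end{itemize}

Finally, the noisy weights (\ref{eq:w2}) have the same ranking as $k_ik_j\xi_{ij}$, with $\xi=U^{1/\theta}\le1$. Let $H(\kappa)$ be the probability that $v$ is trapped when the root link is given the weight $\kappa k_v$ on this scale. The actual value is $\kappa=k\xi$, so
\begin{equation}
q_k=\theta k^{-\theta}\int_0^k\kappa^{\theta-1}H(\kappa)\,d\kappa.\label{eq:H}
\end{equation}
We claim that $H(\kappa)\simeq A_\theta\kappa^{-a}$. As $H$ is nonincreasing, we may take $\kappa$ to be an integer and use (a)--(c) with $\kappa$ in place of $k$. Noise only lowers the weights within the branch, so the upper bounds for $\alpha=\beta=1$ still apply, and nonminimal $v$ contribute $o(\kappa^{-a})$.

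A minimal $v$ of age $s$ is trapped with probability $f_\kappa(s)^{m-1}$, where $f_\kappa(s)\le S_\kappa(s)+\epsilon_\kappa$ is the probability that a given senior $u$ offers no escape. The link to $u$ is too heavy when $k_u\xi>\kappa$, which has probability
\[
\E\,S_{\kappa/\xi}(s)\simeq Be^{\nu s}\kappa^{-\nu}\,\theta/(\theta+\nu).
\]
Otherwise the cluster beyond $u$ must be finite. Fix $J>1$ and split this event according to $k_u$. The part with $k_u<\kappa$ has probability at most $\epsilon_\kappa$. If $\kappa\le k_u\le J\kappa$, a good junior of $u$ joined by a link with $\xi<1/J$ gives an escape, so this part has probability at most $(1-cJ^{-\theta})^{\kappa-m-1}$. The part with $k_u>J\kappa$ has probability at most $C_1e^{\nu s}(J\kappa)^{-\nu}$. Since $J$ is arbitrary, the total is $o(\kappa^{-\nu})$.

Dominated convergence, as in Eq.~(\ref{eq:simple}), now proves the claim. Inserting it in Eq.~(\ref{eq:H}) gives the last three rows of Table~\ref{tab}, with $I_\theta=\theta\int_0^\infty\kappa^{\theta-1}H(\kappa)\,d\kappa$. This completes the proof of Eq.~(\ref{eq:q}).

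{\it Degree Distributions.}---Suppose first that $\zeta<1$, and fix $0<\varepsilon<1-\zeta$. By Eq.~(\ref{eq:joint}), a root of degree $k$ has $e^{-t}\le k^{\varepsilon-1}=o(q_k)$, except with probability smaller than any power of $k$. Equation~(\ref{eq:p}) then gives $p\simeq q_k$. Since $kq_k$ grows as a power of $k$, Chernoff's bound and Eq.~(\ref{eq:sand}) show that
\begin{equation}
|D/(kq_k)-1|\le\varepsilon,\label{eq:conc}
\end{equation}
again except with probability smaller than any power of $k$. The event $D\ge d$ requires $k\ge d$, so the exceptions contribute less than any power of $d$ to $F(d)$. Up to this error, $F(d)$ lies between the two probabilities $\Pr[(1\pm\varepsilon)kq_k\ge d]$. Using $\Pr(k\ge x)\simeq bBx^{1-\gamma}$ and letting $\varepsilon\to0$ proves Eq.~(\ref{eq:sf}).

For $\zeta\ge1$ a large tree degree is a rare fluctuation. Integrating $\binom ndp^d$ against Eq.~(\ref{eq:joint}) and using Eq.~(\ref{eq:p}), we find
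\begin{equation}
\E\!\left[\binom Xd;\ \text{degree }k\right]\le\binom nd\,q_k^d\,\frac{g_n}{g_{n-d}}\,P(k-d).\label{eq:mom}
\end{equation}
Since $g_n$ is of order $(n+1)^{b-1}$, we have $g_n/g_{n-d}\le Cd^{\,b}$. Summing over $k$ gives
\[
\Pr(X\ge d)\le Cd^{\,b}\sup_{n\ge d}\binom nd\,q_{n+m}^d .
\]
Put $x=n/d$ and $\phi(x)=x^x/(x-1)^{x-1}$, with $\phi(1)=1$. The standard entropy bounds read $\phi(x)^d/(n+1)\le\binom nd\le\phi(x)^d$. Equation~(\ref{eq:q}) gives $q_{n+m}\le[1+o(1)]\,q_d\,x^{-\zeta+r/\ln d}$ uniformly in $n\ge d$. Therefore
\[
\Pr(X\ge d)^{1/d}\le[1+o(1)]\,M(\zeta-r/\ln d)\,q_d .
\]
The function $\ln M$ is convex and finite on $[1,\infty)$, hence continuous for $\zeta>1$. Unless $\zeta=r=1$, the right side is thus $[1+o(1)]M(\zeta)q_d$.

For the matching lower bound, fix $x>1$ and keep only roots with $n=\lceil xd\rceil$ and $t\ge(\zeta+1)\ln k$. By Eq.~(\ref{eq:joint}) they have probability at least $k^{-C}$, and for them $p\simeq q_k\simeq x^{-\zeta}q_d\to0$. Hence
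\[
\Pr(X\ge d)\ge k^{-C}\inf_t\binom ndp^d(1-p)^{n}=\left\{[1+o(1)]\,\phi(x)\,x^{-\zeta}q_d\right\}^d,
\]
where the infimum runs over the ages kept. Optimizing over $x$ proves Eq.~(\ref{eq:fact}) for $X$. The bounded shift in Eq.~(\ref{eq:sand}) does not affect the $d$th root, because $q_d^{1/d}\to1$.

In the remaining case $\zeta=r=1$ we have $kq_k\simeq\Lambda\ln k$. For $z>1$, Eq.~(\ref{eq:p}) gives
\[
(1-e^{-t})^n\,\E[z^X\,|\,t,n]\le\exp[-ne^{-t}+(z-1)nq_k].
\]
With Eq.~(\ref{eq:joint}), this yields $\E[z^X;\text{degree }k]\le k^{-\gamma+(z-1)\Lambda+o(1)}$. So $\E z^X$ is finite whenever $z<(\Lambda+\gamma-1)/\Lambda$, which is the upper bound in Eq.~(\ref{eq:exp}).

For the lower bound, let $\lambda=1/(\Lambda+\gamma-1)$ and keep only roots with $e^{\lambda d}\le k\le2e^{\lambda d}$ and $t\ge\ln k$. Given a large $k$, the variable $ke^{-t}$ is asymptotically gamma distributed, so these roots have probability $e^{-(\gamma-1)\lambda d+O(1)}$. For them $np\simeq\Lambda\lambda d$, and $X=d$ with probability $[\Lambda\lambda e^{1-\Lambda\lambda}+o(1)]^d$. The product of the two probabilities is $[\Lambda\lambda+o(1)]^d$, as required.

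{\it Hubs and Weight Distributions.}---The same estimates tell what becomes of an individual hub when $\alpha>0$, $\beta\ge0$. As its network degree $k$ grows, its tree degree satisfies, in distribution,
\begin{equation}
\frac{D}{k^{1-a}}\to A\quad(\gamma<\gamma_c),\qquad D\to1+\mathrm{Poisson}(A)\quad(\gamma=\gamma_c),\qquad D\to1\quad(\gamma>\gamma_c).\label{eq:hub}
\end{equation}
The BA network with $m=2$ sits exactly at the transition, with $A=3/2$.

The first limit is Eq.~(\ref{eq:conc}). For the other two, note that a senior of the root escapes through any good junior whose link has a smaller label than the root link. If it has $n'$ juniors, it is trapped with probability at most $\int_0^1(1-cx)^{n'}dx\le1/[c(n'+1)]$. The age of the root, and hence $n'$, diverges in probability with $k$, so with high probability no senior is trapped. If $a>1$, Eq.~(\ref{eq:mom}) gives $\E[X|k]\le Ck q_k\to0$, and so $D\to1$.

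If $a=1$, Eqs.~(\ref{eq:p}), (\ref{eq:q}) and (\ref{eq:simple}) give $np\to A$ in probability. Thus $X$ is asymptotically Poisson, and with high probability all traps are simple. With high probability the root also has a good junior, so its lightest link to an untrapped neighbor has weight $k^\alpha m^\beta$. For this link the root's cluster contains only the root and simple traps. It is finite, and $D=X+1$.

For the same rules, the limiting fraction of tree links with weight at least $W$ is $W^{1-\sigma+o(1)}$, where
\begin{equation}
\sigma=1+\frac{\min\{\gamma-1,\ m(\gamma-2)\}}{\alpha}.\label{eq:sigma}
\end{equation}
For rules (i) and (ii) on any BA network this gives $\sigma=3$, in agreement with the measured values $3.1$ and $3.0$ \cite{MAB}.

To prove Eq.~(\ref{eq:sigma}), note that averages over links pass to the local limit, because the mean degree converges to the mean degree $2m$ of the root. By Eqs.~(\ref{eq:conc}) and (\ref{eq:mom}) and $D\ge1$, the mean $\E[D|k]$ is of order $1+kq_k$. Each link has two ends, so the fraction of tree links with $\km\ge x$ is of order
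\[
\sum_{k\ge x}P(k)(1+kq_k),\qquad\text{that is, of order } x^{-\min(\gamma-1,\,b)}.
\]
This settles $\beta=0$. For $\beta>0$, consider a link from a root of degree $k$ to a neighbor of degree between $L$ and $k$. If both ends have a good junior, both clusters are infinite. By (b), the mean number of such tree links at the root is at most $2k(1-c)^{L-m-1}$, which is smaller than any power of $k$. All other tree links with large $\km$ have $\km^\alpha\le w\le\km^\alpha(\ln\km)^{2\beta}$, and Eq.~(\ref{eq:sigma}) follows.

{\it Ties.}---Reference~\cite{MAB} breaks ties afresh at each step of Prim's algorithm rather than by fixed labels. For $\alpha\ne0$ this does not change the class of the tree. Every MST arises from some ordering of the tied links. Resolving all ties against trapping, or all in its favor, gives two binomial counts $X^-$ and $X^+$. The argument leading to Eq.~(\ref{eq:sand}) then places the degree tail of any MST, as $N\to\infty$, between $\Pr(X^-\ge d)$ and $\Pr(X^+\ge d-m-1)$.

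For $\alpha\ne0$, our estimates of $q_k$ used the labels only when $\alpha>0$, $\beta=0$ and $k_v\ge k$. By Eq.~(\ref{eq:jun}) this case contributes $O(1/k)$, however the ties are resolved. The stated tails therefore hold for every MST if $\alpha<0$, if $\alpha,\beta>0$, or if $\alpha>0$, $\beta=0$ and $a<1$. If $\alpha>0$, $\beta=0$ and $a\ge1$, every MST has a tail between $(Cd^{\,a})^{-d}$ and $(C/d)^d$ for large $d$, which is still factorial.

{\it Discussion.}---An MST that tries to avoid the hubs cannot always do so. A node of minimal degree whose neighbors are all hubs has to join the tree through one of them, and it takes the smallest. A hub of degree $k$ collects about $Ak^{1-(m-1)(\gamma-2)}$ such nodes. The class of the tree is therefore decided by $m$ and $\gamma$ as well as by the weight rule, which simulations at $\gamma=3$ alone could not show.

Our results confirm the scale-free trees and the weight exponents $\sigma\approx3$ found in Ref.~\cite{MAB}, and correct two of its conclusions. The tails reported as exponential are factorial, a difference of only a factor $\ln d$ in $\ln F$. The exponent $2.4$ is not asymptotic: rules (iv)--(vi) have $\gamma_T=3$ on BA networks, and rules (iv) and (v) even preserve the amplitude of the tail.

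Fluctuations around the empirical law $\langle w_{ij}\rangle\sim(k_ik_j)^\theta$ also matter. On a BA network with $\theta=1/2$, the noiseless rule gives a factorial tail, whereas Eq.~(\ref{eq:w2}) gives a scale-free tree with $\gamma_T=5$. Within our two families an exponential tail requires both $\theta=1$ and $\gamma=\gamma_c$. For $m=2$ it then obeys $F(d)^{1/d}\to3/11$.

We have taken $N\to\infty$ before $d\to\infty$, and have not estimated finite-size corrections. The growth of the largest tree degree with $N$, the mixed rules with $\alpha>0>\beta$, and the effect of clustering remain open.

\end{document}
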